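\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\newcommand{\f}{\mathbb{F}_{q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title{On the minimum distance of Reed--Solomon lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Reed--Solomon lattice $\LL_{p,k}$ has minimum distance at least $(2k)^{1/\nu}$ in the $\ell_\nu$ norm, and Wan has asked for the exact value. Equality amounts to an ideal solution of the Prouhet--Tarry--Escott problem modulo $p$, which the pigeonhole principle supplies once $p$ exceeds roughly $k!$. We prove that equality holds for every prime $p\geq 576k^{24}$. More generally, in characteristic greater than $k$, we show that $m$ constant shifts of a random polynomial of degree $k$ over $\f$ have asymptotically independent factorization types as soon as $q\geq k^{O(m)}$. This also gives the Hardy--Littlewood asymptotic for twin irreducible polynomials $f,f+1$ over $\mathbb{F}_p$ in all degrees $k=o(p^{1/24})$. The proof rests on a bound for the Betti numbers of a Hurwitz space.
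\end{abstract}

\maketitle

\section{Introduction}
Let $\f$ be a finite field of characteristic $p$ and let $2\leq k<p/2$. Put
\[
\LL_{q,k}=\Big\{u\in\Z^{\f}\ \Big|\ \sum_{a\in\f}u_aa^j=0\text{ in }\f\text{ for }0\leq j\leq k-1\Big\},
\]
where $0^0=1$. For $q=p$ this is the \emph{Reed--Solomon lattice}. For $1\leq\nu<\infty$, its \emph{minimum distance} in the $\ell_\nu$ norm is
\[
\lambda^{(\nu)}(\LL_{q,k})=\min\{\|u\|_\nu \mid u\in\LL_{q,k},\ u\neq0\}.
\]

Bennett and Peikert \cite{BP} used these lattices to give a simple randomized hardness proof for the shortest vector problem. Wan \cite{Wan} derandomized it and so proved that the problem is \textbf{NP}-hard. Both papers take $k$ to be a small power of $p$, and both depend on the inequality
\begin{equation}\label{eq:designed}
\lambda^{(\nu)}(\LL_{p,k})\geq(2k)^{1/\nu},
\end{equation}
which for the Lee metric goes back to Roth and Siegel \cite{RS}. In \cite[Section 3]{Wan}, Wan points out that the exact minimum distance is unknown and asks what it is.

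This is a subset sum problem (SSP). Equality holds in \eqref{eq:designed} for all $\nu$ if and only if there are two disjoint $k$-subsets $T,T'$ of the field with
\begin{equation}\label{eq:pte}
\sum_{x\in T}(x,x^2,\dots,x^{k-1})=\sum_{x\in T'}(x,x^2,\dots,x^{k-1}).
\end{equation}
Such a pair is called an \emph{ideal solution} of the Prouhet--Tarry--Escott problem. Over the integers, ideal solutions are known only for a few small $k$; see the discussion in \cite{GGG}. Modulo $p$ they can be written down for special $k$, for instance as cosets of a subgroup when $k\mid p-1$. For general $k$, the best result we know of comes from the pigeonhole principle. It needs $\binom pk>p^{k-1}$, and hence $k=O(\log p/\log\log p)$.

In this paper we answer Wan's question for all $k$ up to a fixed power of $p$. A similar question arises in the work of Li, Wan and Zhang \cite{LWZ} on elliptic curve codes. They show that a designed distance is attained by counting solutions of an SSP with the sieve of \cite{LW}, which expands a count of tuples with distinct coordinates as a sum over permutations. Their character sum estimate does not carry over to \eqref{eq:pte}, where the trivial solutions $T=T'$ outnumber the expected ideal solutions by a factor of about $k!/p$. We work in homology, where the necessary cancellation can be proved.

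Some notation is needed to state the result. A squarefree polynomial of degree $k$ over $\f$ has \emph{type} $\mu$ if the degrees of its irreducible factors form the partition $\mu$ of $k$. Let $\delta(\mu)$ be the proportion of permutations in $S_k$ with cycle type $\mu$. Given distinct $c_1,\dots,c_m\in\f$, let $N(\mu_1,\dots,\mu_m)$ be the number of monic $f\in\f[X]$ of degree $k$ such that each $f-c_j$ is squarefree of type $\mu_j$. The following estimate is our main technical theorem.

\begin{thm}\label{thm:main}
Let $k,m\geq2$, $p>k$ and $q\geq144m^2k^{8m+8}$. For all distinct $c_1,\dots,c_m\in\f$ and all partitions $\mu_1,\dots,\mu_m$ of $k$,
\[
\left|\frac{N(\mu_1,\dots,\mu_m)}{\delta(\mu_1)\cdots\delta(\mu_m)\,q^k}-1\right|
\leq\frac{10\,m\,k^{4m+4}}{\sqrt q}<1 .
\]
\end{thm}

The case of two totally split fibres determines the minimum distance (see Section~\ref{sec4}).

\begin{thm}\label{thm:lattice}
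Let $k\geq2$ and let $p\geq576k^{24}$ be prime. Then
\[
\lambda^{(\nu)}(\LL_{p,k})=(2k)^{1/\nu}\qquad\text{for all }1\leq\nu<\infty .
\]
If $\nu>1$, the number of shortest vectors is $(1+\eta)(p-1)p^k/k!^2$ with $|\eta|\leq20k^{12}/\sqrt p$.
\end{thm}

Reducing modulo $p$ the vectors of $\LL_{q,k}$ with $u_0=0$ gives the primitive Lee-metric BCH code of length $q-1$ studied in \cite{RS}. For extension degree at least $24$ we obtain its minimum distance in the whole range $k<p/2$.

\begin{thm}\label{thm:lee}
Let $q=p^h$ and $2\leq k<p/2$. If $q\geq576k^{24}$, and in particular if $h\geq24$, this code has minimum Lee distance exactly $2k$.
\end{thm}

Theorem~\ref{thm:main} has a second application. The Hardy--Littlewood conjecture for $\f[X]$ predicts how often several shifts of a polynomial are simultaneously irreducible. For fixed degree and $q\to\infty$, it was proved for constant shifts by Pollack \cite{Pol} when $\gcd(q,2k)=1$, and for general shifts by Bary-Soroker \cite{BS} when $q$ is odd. Andrade, Bary-Soroker and Rudnick \cite{ABR} treated all factorization types; theirs is the fixed degree form of Theorem~\ref{thm:main}. Gorodetsky and Sawin \cite{GS} improved the power of $q$ in the error term for pairs. The constants in these results depend on $k$, and those given by the Chebotarev method grow like a power of $k!$. Sawin and Shusterman \cite{SS} proved the twin prime conjecture for fixed odd $q>685090p^2$, a condition that excludes prime fields. Taking $\mu_j=(k)$ in Theorem~\ref{thm:main} gives the following.

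\begin{thm}\label{thm:twin}
Under the hypotheses of Theorem~\ref{thm:main}, the number of monic $f$ of degree $k$ with $f-c_1,\dots,f-c_m$ all irreducible is $(1+\eta)q^k/k^m$, where $|\eta|\leq10mk^{4m+4}/\sqrt q$. In particular, the number of monic irreducible pairs $f,f+1$ of degree $k$ over $\mathbb{F}_p$ is asymptotic to $p^k/k^2$ whenever $k=o(p^{1/24})$.
\end{thm}

To our knowledge, this was not known over prime fields for degrees growing like any power of $p$. We do not determine the minimum distance of $\LL_{p,k}$ when $p<576k^{24}$, and we do not expect the exponent $24$ to be optimal; see Remark~\ref{rem:sharp}.

Several tools are borrowed. Counting points by bounding the homology of a Hurwitz space is the method of Ellenberg, Venkatesh and Westerland \cite{EVW}; see \cite{CEF} for the role of representation stability. Our cells are a variant of those of Fox and Neuwirth \cite{FN}, which were applied to Hurwitz spaces in \cite{ETW}. Related cell structures on spaces of polynomials appear in \cite{DM}. The nilpotence step in Lemma~\ref{lem:algebra} is a form of Kelly's ghost lemma \cite{Kel}.

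The paper has three further sections. Section~\ref{sec2} constructs a cell complex over $\C$ and uses it to bound Betti numbers. Section~\ref{sec3} transfers the bound to finite fields and counts the solutions of the SSP. Section~\ref{sec4} relates the SSP to the minimum distance and completes the proofs.

\section{A Betti number bound for several fibres}\label{sec2}

The following notation is used throughout. Homology has rational coefficients.
\begin{itemize}
\item $[k]=\{1,\dots,k\}$ and $n=k-1$.
\item If $\tau\in S_k$ has $l(\tau)$ cycles, counting fixed points, its \emph{length} is $|\tau|=k-l(\tau)$. This is the least number of transpositions with product $\tau$.
\item For $B\subseteq[k]$, $\gamma_B$ is the cycle through $B$ in increasing order, or the identity if $|B|\leq1$. We write $\gamma=\gamma_{[k]}$.
\item $\PP_k\cong\mathbb{A}^n$ is the space of monic polynomials of degree $k$ with no $X^{k-1}$ term. For $f\in\PP_k$, put $\Lambda(f)=\prod_{f'(x)=0}(Z-f(x))$, where the $n$ zeros of $f'$ are taken with multiplicity.
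\item $Y\subseteq\PP_k$ is the open set on which no $c_j$ is a critical value.
\item $U\to Y$ is the $S_k^m$-covering whose points are polynomials $f\in Y$ together with a numbering of the roots of each $f-c_j$ by $[k]$.
\end{itemize}

For a finite set $X$ of $k$-tuples, let $X_\tau$ be the set of tuples in $X$ fixed by $\tau$. The sieve of \cite{LW} says that the number of tuples in $X$ with distinct coordinates is
\[
\sum_{\tau\in S_k}(-1)^{|\tau|}\,\#X_\tau .
\]
A permutation of length $i$ moves at most $2i$ points, so at most $k^{2i}$ terms have order $i$. When $m=1$, the space $U$ consists of the tuples with distinct coordinates and sum zero, and $\dim H_i(U(\C))$ is exactly the number of terms of order $i$ \cite{Arn}. We show that a bound of the same shape holds for every $m$.

\begin{thm}\label{thm:betti}
For distinct $c_1,\dots,c_m\in\C$, the space $U(\C)$ is connected, and
\[
\dim H_i(U(\C))\leq4\,(2mk^{4m+4})^i\qquad\text{for all }i\geq1 .
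\]
\end{thm}

We begin with some classical facts; see \cite{Loo} and \cite[Chapters 1 and 5]{LZ}.

\begin{lem}\label{lem:finite}
Over $\Z[1/k!]$, the map $\Lambda$ from $\PP_k$ to the space of monic polynomials of degree $n$ is finite.
\end{lem}
\begin{proof}
The map is homogeneous for positive weights. So it is enough to check that $\Lambda(f)=Z^n$ forces $f=X^k$ over an algebraically closed field. If $f$ has $s$ distinct roots, then $0$ is a root of $\Lambda(f)$ of multiplicity $k-s$. Hence $s=1$, and $f=X^k$ because $f$ has no $X^{k-1}$ term.
\end{proof}

For the rest of this section we work over $\C$. Far to the left in the $w$-plane, $f\in\PP_k$ has $k$ inverse branches, asymptotic to $e^{2\pi\sqrt{-1}\,a/k}w^{1/k}$ for $a\in[k]$. We call them the \emph{sheets} and name them by $a$. Loops are based far to the left, so the monodromy of $f$ takes values in $S_k$. A large circle has monodromy $\gamma$. The length of the local monodromy at a critical value is the multiplicity of that value as a root of $\Lambda(f)$.

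\begin{lem}[Riemann existence theorem]\label{lem:riemann}
Let $V\subset\C$ be finite. Taking monodromy is a bijection from the set of $f\in\PP_k$ with critical values in $V$ to the set of homomorphisms $\pi_1(\C\setminus V)\to S_k$ that send a large circle to $\gamma$ and whose local monodromies have total length $n$.
\end{lem}

These lemmas give a test for continuity, which applies to every map that we define through monodromy below.
\begin{itemize}
\item[$(*)$] A sequence $f_i$ tends to $f$ if and only if $\Lambda(f_i)\to\Lambda(f)$ and, along each loop avoiding the critical values of $f$, the monodromy of $f_i$ is eventually that of $f$.
\end{itemize}
Necessity is clear. Conversely, the sequence is bounded by Lemma~\ref{lem:finite}, and each of its limit points equals $f$ by Lemma~\ref{lem:riemann}.

Let $\Omega$ be a plane domain homeomorphic to a disc. Consider $k$-sheeted coverings of $\Omega$ with finitely many branch points, whose sheets are named along a fixed arc running to the boundary. Suppose the monodromy along the boundary is $\tau$. By the Riemann--Hurwitz formula the local monodromies have total length at least $|\tau|$, and equality means that the covering is a union of discs, one for each cycle of $\tau$. In that case we call the covering \emph{minimal}. Its monodromy then moves only the sheets moved by $\tau$.

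\begin{lem}\label{lem:disc}
With convergence defined as in $(*)$, the space of minimal coverings of $\Omega$ with boundary monodromy $\tau$ is homeomorphic to $\mathbb{R}^{2|\tau|}$.
\end{lem}
\begin{proof}
Identify $\Omega$ with $\C$ by an orientation preserving homeomorphism that takes the arc to the negative real axis. By Lemma~\ref{lem:riemann} and $(*)$, the component belonging to a cycle with $b$ elements ranges over $\PP_b\cong\C^{b-1}$. The components vary independently.
\end{proof}

We now define the cells. Replacing $f(X)$ by $\omega^kf(X/\omega)$ rotates the $w$-plane, so we may assume that the $c_j$ have distinct imaginary parts. Then the rays $\Gamma_j=\{c_j-t\mid t\geq0\}$ are disjoint. Let $\Gamma$ be their union.

Given $f\in Y$, list its distinct critical values on $\Gamma_j$ from left to right. Let $\tau_{j,1},\dots,\tau_{j,r_j}$ be their local monodromies, computed along paths that run just above $\Gamma_j$. The array $e=(\tau_{j,s})$ is the \emph{symbol} of $f$. Put
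\[
r(e)=\sum_jr_j,\qquad |e|=\sum_{j,s}|\tau_{j,s}|,\qquad d(e)=2|e|-r(e),
\]
and let $\supp e$ be the set of sheets moved by some $\tau_{j,s}$. Then
\begin{equation}\label{eq:support}
|\supp e|\leq2|e|\leq2d(e).
\end{equation}
Let $\pi(e)$ be the monodromy along a loop that follows the rays closely and encloses just the critical values on $\Gamma$. It is the product of the $\tau_{j,s}$ in a fixed order. Let $Y_e$ be the set of $f\in Y$ with symbol $e$. We consider only symbols with $Y_e\neq\emptyset$.

\begin{prop}\label{prop:cells}
Every symbol satisfies $|e|+|\pi(e)^{-1}\gamma|=n$, and $Y_e$ is homeomorphic to $\mathbb{R}^{2n-d(e)}$. If $Y_{e'}$ meets the closure of $Y_e$ and $e'\neq e$, then $d(e')>d(e)$.
\end{prop}
\begin{proof}
The domain $\Omega=\C\setminus\Gamma$ is a topological disc. The restriction of $f\in Y_e$ over $\Omega$ has a boundary monodromy that is determined by $e$ and conjugate to $\pi(e)^{-1}\gamma$. The total length of its local monodromies is $n-|e|$, and
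\[
n-|e|\geq|\pi(e)^{-1}\gamma|\geq n-|\pi(e)|\geq n-|e| .
\]
So equality holds and the restriction is minimal. By Lemma~\ref{lem:riemann} and $(*)$, $Y_e$ is the product of the space of these minimal coverings with the space of positions of $r(e)$ points in prescribed order on the open rays. By Lemma~\ref{lem:disc} this is $\mathbb{R}^{2(n-|e|)}\times\mathbb{R}^{r(e)}$.

A critical value of multiplicity $t$ on $\Gamma$ contributes $2t-1$ to $d(e)$. So $d$ increases in a limit in which critical values on $\Gamma$ merge or new ones reach $\Gamma$. If neither happens, the symbol is unchanged by $(*)$.
\end{proof}

Let $M$ be a finite covering of an open union of cells $Y_e$. It is an oriented manifold of dimension $2n$, so $H_i(M)\cong H_c^{2n-i}(M)$, naturally for open embeddings. By Proposition~\ref{prop:cells}, these groups are computed by the cellular complex for compactly supported cohomology. We index this complex by codimension and denote it by $C(M)$. Thus $C_d(M)$ has a basis consisting of the cells of $M$ over the $Y_e$ with $d(e)=d$, oriented by fixed orientations of the $Y_e$, and $H_i(C(M))=H_i(M)$.

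The complex $C(U)$ is too large to be used as it stands, since $\dim C_0(U)=k!^m$. To exploit \eqref{eq:support}, we realize it as one graded piece of a complex of free modules of small rank. Put
\[
R=\Q\big[z_v\ \big|\ v=(v_0,\dots,v_m)\in[k]^{m+1}\big],\qquad K=k^{m+1}.
\]
Grade $R$ by $(m+1)$-tuples of multisets in $[k]$, with $\deg z_v=(\{v_0\},\dots,\{v_m\})$. A degree is \emph{squarefree} if all its entries are sets. Let $I$ be the ideal generated by all differences of two monomials of the same degree. Every graded piece of $R/I$ has dimension at most one. The ideal $I$ is generated by the \emph{exchanges}
\begin{equation}\label{eq:exchange}
z_vz_w-z_{v'}z_{w'},
\end{equation}
where $v',w'$ arise from $v,w$ by swapping $v_j$ and $w_j$ for a single $j\geq1$. Indeed, two monomials of the same degree can be written so that their $0$-th coordinates agree, and the other coordinates can then be matched by transpositions.

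For $A\subseteq[k]$, let $Y_A$ be the union of the cells $Y_e$ with $\supp e\subseteq A$. Equivalently, $f\in Y_A$ if every sheet $a\notin A$ continues along every ray $\Gamma_j$ without meeting a critical point. So $Y_A$ is open. The continuation ends at a root $x_{a,j}(f)$ of $f-c_j$, which depends continuously on $f$. We call the other $|A|$ roots of $f-c_j$ the \emph{inner} roots.

Let $\alpha=(A,A_1,\dots,A_m)$ be a tuple of subsets of $[k]$ of equal size. Define $U_\alpha\to Y_A$ to be the covering whose fibre over $f$ consists of the ways to number the inner roots of $f-c_j$ by $A_j$, for all $j$. For $\alpha=([k],\dots,[k])$ this is $U$. If $\alpha+\deg z_v$ is squarefree, then giving the number $v_j$ to the root $x_{v_0,j}(f)$ defines an open embedding
\[
z_v\colon U_\alpha\longrightarrow U_{\alpha+\deg z_v}.
\]
These embeddings commute with one another and take cells to cells.

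\begin{prop}\label{prop:free}
There is a complex $F$ of graded free $R$-modules with $\rank F_d\leq(2mK^2)^d$ such that $F_\alpha=C(U_\alpha)$ for every $\alpha$ as above, compatibly with the maps $z_v$. In the other squarefree degrees $F$ is zero.
\end{prop}
\begin{proof}
Call a cell of $U_\alpha$ over $Y_e$ \emph{primitive} if $A=\supp e$. On an arbitrary cell of $U_\alpha$ over $Y_e$, the numbers of the roots $x_{a,j}$ with $a\in A\setminus\supp e$ are constant. So the cell is the image of a unique primitive cell under a unique monomial. Let $F$ be the free module on all primitive cells, a cell of $U_\alpha$ having degree $\alpha$. Define the differential on a primitive cell as in $C(U_\alpha)$ and extend it $R$-linearly. Its square vanishes on the generators. Since the maps $z_v$ are chain maps, $F_\alpha=C(U_\alpha)$ as complexes.

There is one primitive cell with $d=0$. A symbol with $|e|=t$ is specified by a list of $t$ transpositions, each marked with its ray and with whether it begins a new $\tau_{j,s}$. So there are at most $\big(2m\binom k2\big)^t\leq(mk^2)^t$ such symbols. By \eqref{eq:support}, each carries at most $k^{2mt}$ primitive cells. For $d\geq1$ we get $\rank F_d\leq\sum_{t=1}^d(mK^2)^t\leq(2mK^2)^d$.
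\end{proof}

The cancellation comes from the next lemma.

\begin{lem}\label{lem:exchange}
The module $I\cdot H_*(F)$ vanishes in all squarefree degrees.
\end{lem}
\begin{proof}
Take an exchange \eqref{eq:exchange} in the coordinate $j$, and a degree $\alpha=(A,A_1,\dots,A_m)$ such that $\alpha'=\alpha+\deg z_vz_w$ is squarefree. We must show that the two embeddings $z_vz_w$ and $z_{v'}z_{w'}$ of $U_\alpha$ in $U_{\alpha'}$ agree on homology. Put $a=v_0$, $b=w_0$ and $A'=A\cup\{a,b\}$.

If $B\neq\emptyset$ and $x\notin B$, then $\gamma_{B\cup\{x\}}$ is the product of $\gamma_B$ and a transposition joining $x$ to an element of $B$. Hence, if $\pi$ moves only elements of $B$ and $B\subseteq B'$, then
\begin{equation}\label{eq:lengths}
|\pi^{-1}\gamma_{B'}|-|\pi^{-1}\gamma_B|=|\gamma_{B'}|-|\gamma_B| .
\end{equation}
This is also true for $B=\emptyset$.

\emph{Step 1: shrinking $Y_A$.} Choose $\rho>\max|c_i|$. Let $D_0$ be the open disc of radius $\rho$ about $0$. For $s=1,2,3$, let $D_s$ be the open disc of radius $\rho/2$ about $2s\rho$. Let $W\subseteq Y$ be the open set of those $f$ whose critical values lie in $D_0\cup\dots\cup D_3$ and whose monodromies along the circles about $0$ of radii $\rho$, $3\rho$, $5\rho$ are
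\[
\gamma_A,\qquad\gamma_{A\cup\{a\}},\qquad\gamma_{A'} .
\]
Here the circles are reached along the negative real axis. By \eqref{eq:lengths} with $\pi=\gamma_B$, the boundary monodromies of the four discs have total length $n$. So every $f\in W$ is minimal over each $D_s$, and also over the disc of radius $5\rho$. In particular $W\subseteq Y_A$.

Let $e$ be a symbol with $\supp e\subseteq A$. Proposition~\ref{prop:cells} and \eqref{eq:lengths} give $|e|+|\pi(e)^{-1}\gamma_A|=|\gamma_A|$. As in the proof of that proposition, $Y_e\cap W$ is therefore parametrized by $r(e)$ ordered points on the open rays inside $D_0$, together with minimal coverings of $D_0\setminus\Gamma$, $D_1$, $D_2$, $D_3$ having prescribed boundary monodromies. Thus $Y_e\cap W$ is a nonempty open subset of $Y_e$ that is itself homeomorphic to a Euclidean space. Its inclusion in $Y_e$ is an isomorphism on $H_c^*$. Let $\widetilde W$ be the preimage of $W$ in $U_\alpha$. Filtering by codimension, we conclude that $H_*(\widetilde W)\to H_*(U_\alpha)$ is an isomorphism.

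\emph{Step 2: a homotopy on $\widetilde W$.} Every $f\in W$ has a single critical value $y(f)$ in $D_2$, and it is simple. Join $D_0$ to $D_2$ by a simple arc that follows the negative real axis to just beyond $-3\rho$ and then spirals outwards to $D_2$. The local monodromy at $y(f)$ along this arc is a transposition $(b\ x)$ with $x\in A\cup\{a\}$, the same for all $f\in W$. One more turn of the spiral conjugates it by the cycle $\gamma_{A\cup\{a\}}$. So we can choose the arc to make this transposition $(a\ b)$.

Let $D$ be the closed topological disc formed by $\overline D_0$, $\overline D_2$ and a thin band along the arc. The monodromy over $D_0$ fixes $a$ and $b$. Therefore the sheets $a$ and $b$ form a component $\Sigma$ of $f^{-1}(D)$, which is a double cover of $D$ branched only at $y(f)$. The points of $\Sigma$ over $c_i$ are $x_{a,i}(f)$ and $x_{b,i}(f)$.

Choose a loop $y_t(f)$, $0\leq t\leq1$, in the interior of $D$ and based at $y(f)$, which avoids all $c_i$, winds once around $c_j$, and does not wind around the others. We make it continuous in $f$ by going straight to the centre of $D_2$, following a fixed loop, and returning. Remove $\Sigma$ from the covering $f$, and glue in along the same boundary the double cover of $D$ branched at $y_t(f)$. Neither the monodromy at infinity nor the total ramification changes. By Lemma~\ref{lem:riemann} and $(*)$, we obtain polynomials $f_t\in Y$ that depend continuously on $(f,t)$. A double cover of $D$ with a given connected boundary and one branch point is determined by that point, so $f_0=f_1=f$.

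Over the disc of radius $5\rho$, the sheets outside $A'$ are components of degree one, and they are untouched. No critical value lies on $\Gamma$ outside this disc. Hence $f_t\in Y_{A'}$ for all $t$. As $t$ goes from $0$ to $1$, the roots of $f_t-c_i$ outside $\Sigma$ return to themselves. The two roots in $\Sigma$ behave like $\pm\sqrt{c_i-y_t(f)}$, so they are swapped exactly when $i=j$. Thus $f_t$ lifts to a homotopy from $z_vz_w$ to $z_{v'}z_{w'}$, as maps $\widetilde W\to U_{\alpha'}$. With Step~1, this proves the lemma.
\end{proof}

What remains is commutative algebra.

\begin{lem}\label{lem:algebra}
For every squarefree degree $\alpha$ we have $\dim H_0(F)_\alpha\leq1$, and $\dim H_i(F)_\alpha\leq4(2mK^4)^i$ for $i\geq1$.
\end{lem}
\begin{proof}
Order $[k]^{m+1}$ coordinatewise. The ideal $I$ is the Hibi ideal of this distributive lattice. It has a Gr\"obner basis whose initial terms are the products $z_vz_w$ with $v,w$ incomparable \cite{Hib}, and there are at most $K^2/2$ of these. Let $J$ be the minimal graded free resolution of $I$. Betti numbers do not decrease on passing to an initial ideal, and the Taylor resolution of an ideal with $g$ monomial generators has rank $\binom g{s+1}$ in homological degree $s$ \cite{MS}. So $\rank J_s\leq(K^2/2)^{s+1}$, and
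\begin{equation}\label{eq:rank}
\rank(J^{\otimes t})_s\leq2^{t+s}(K^2/2)^{t+s}=K^{2(t+s)}.
\end{equation}
All tensor products are over $R$. The map $J\to I\subset R$ gives a natural map $\epsilon\colon J\otimes G\to G$ for every complex $G$.

We claim that if the homology of $G$ is killed by $I$ and lies in degrees $0,\dots,i$, then $\epsilon^{i+1}\colon J^{\otimes(i+1)}\otimes G\to G$ is zero in the derived category of graded modules. For a single $R/I$-module $M$, consider the triangle
\[
J\otimes M\xrightarrow{\ \epsilon\ }M\longrightarrow(R/I)\otimes^{\mathbf L}M .
\]
The second map has the left inverse $(R/I)\otimes^{\mathbf L}M\to(R/I)\otimes M=M$, so $\epsilon=0$. In general, use the truncation triangle $H_i(G)[i]\to G\to G_{\leq i-1}$. By induction and naturality, $\epsilon^i\colon J^{\otimes i}\otimes G\to G$ becomes zero in $G_{\leq i-1}$. So it factors through a map $g\colon J^{\otimes i}\otimes G\to H_i(G)[i]$. Now $g\circ\epsilon=\epsilon\circ(1\otimes g)=0$ by the case of one module, and the claim follows.

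Let $\overline F$ be the quotient of $F$ by the sum of its pieces of non-squarefree degree. By Lemma~\ref{lem:exchange}, $I$ kills $H_*(\overline F)$. Applying the claim to the truncation $\overline F_{\leq i}$, we see that $J^{\otimes(i+1)}\otimes\overline F\to\overline F$ is zero on $H_i$. Put $G^t=J^{\otimes t}\otimes F$. In a squarefree degree $\alpha$, this complex coincides with $J^{\otimes t}\otimes\overline F$. Hence the composite
\[
H_i(G^{i+1})_\alpha\to H_i(G^i)_\alpha\to\dots\to H_i(G^0)_\alpha=H_i(F)_\alpha
\]
is zero, and $\dim H_i(F)_\alpha$ is at most the sum of the dimensions of the cokernels of these $i+1$ maps.

Since $G^t$ is free and bounded below, $G^{t+1}\to IG^t$ is a quasi-isomorphism. So the cokernel at $G^t$ embeds in $H_i(G^t/IG^t)_\alpha$. The graded pieces of $R/I$ have dimension at most one, so this space has dimension at most $\rank(G^t)_i$. By \eqref{eq:rank} and Proposition~\ref{prop:free},
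\[
\dim H_i(F)_\alpha\leq\sum_{t=0}^i\sum_{s=0}^iK^{2(t+s)}(2mK^2)^{i-s}.
\]
The sum is $1$ for $i=0$. In general it is at most $2K^{2i}\cdot2(2mK^2)^i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
The space $U(\C)$ is nonempty. Apply Lemma~\ref{lem:algebra} with $\alpha=([k],\dots,[k])$, for which $F_\alpha=C(U)$.
\end{proof}

\section{Subset Sum Problem in the Fibres of a Polynomial}\label{sec3}

Let $p>k$ and $m\geq2$, and let $c_1,\dots,c_m\in\f$ be distinct. Fix a prime $\ell\neq p$. Let $\mathcal O$ be the ring of Witt vectors of $\overline{\mathbb{F}}_q$. Lift the $c_j$ to $\mathcal O$, so that $U$ is defined over $\mathcal O$, and fix an embedding $\mathcal O\subset\C$. Call a separated scheme $g\colon X\to\operatorname{Spec}\mathcal O$ of finite type \emph{good} if all the sheaves $R^ig_!\Q_\ell$ are lisse. The two geometric fibres of a good scheme have the same compactly supported Betti numbers. We quote two standard results.

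\begin{lem}[{\cite[Exp.~XIII]{SGA1}, \cite[Th.\ finitude, Appendice]{SGA}}]\label{lem:tame}
Let $B$ be the complement of a relative normal crossings divisor in a smooth proper $\mathcal O$-scheme. Then every finite \'etale cover of $B$ is good.
\end{lem}

The cover is automatically tame along the divisor, because $\mathcal O$ has generic characteristic zero.

\begin{lem}[Deligne \cite{Del}]\label{lem:deligne}
For a separated scheme $X$ of finite type over $\f$, the eigenvalues of Frobenius on $H^i_c(X_{\overline{\mathbb{F}}_q},\Q_\ell)$ have absolute value at most $q^{i/2}$.
\end{lem}

The next proposition is a variant of Fulton's theorem on the reduction of Hurwitz schemes \cite{Ful}. We need it for all ramification types, so we include a proof.

\begin{prop}\label{prop:good}
The scheme $U$ is good.
\end{prop}
\begin{proof}
A \emph{ramification pattern} $E$ consists of positive integers $e_1,\dots,e_s$ with sum $n$ and a surjection $\phi\colon[s]\to[r]$, taken up to renumbering. It records the multiplicities of the distinct zeros of $f'$, and which of them share a critical value. Let $B_r$ be the $\mathcal O$-scheme of $r$-tuples $(y_1,\dots,y_r)$ of distinct points of $\mathbb{A}^1\setminus\{c_1,\dots,c_m\}$. The fibre of $\overline M_{0,m+1+r}\to\overline M_{0,m+1}$ over $(c_1,\dots,c_m,\infty)$ is a compactification of $B_r$ as in Lemma~\ref{lem:tame}; see \cite{Knu}.

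Let $H_E\to B_r$ be the scheme of tuples $(f,x_1,\dots,x_s,y_1,\dots,y_r)$ with $f\in\PP_k$ and
\[
f'=k\prod_{i=1}^s(X-x_i)^{e_i},\qquad
\prod_{\phi(i)=t}(X-x_i)^{e_i+1}\ \Big|\ f-y_t\quad(1\leq t\leq r).
\]
It is finite over $B_r$ by Lemma~\ref{lem:finite}. At every geometric point the $x_i$ are distinct. Indeed, suppose that exactly $h\geq1$ of them equal $x$, and that their $e_i$ add up to $e$. They have the same value $t=\phi(i)$, so $f-y_t$ vanishes at $x$ to order at least $e+h$. Since $f'$ vanishes there to order exactly $e$, we get $h=1$.

As $p>k$, the polynomial $f$ is determined by the $x_i$ and its constant term. Where the $x_i$ are distinct, $H_E$ is cut out in these $s+1$ variables by the $s+1$ equations $\sum e_ix_i=0$ and $f(x_i)=y_{\phi(i)}$. A tangent vector $(\dot f,\dot x_1,\dots,\dot x_s)$ to a geometric fibre satisfies
\[
\deg\dot f\leq k-2,\qquad\dot f(x_i)=0,\qquad\dot f'=-\sum_i\frac{e_i\dot x_i\,f'}{X-x_i}.
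\]
So $\dot f$ is divisible by $\prod(X-x_i)^{e_i}$, which has degree $k-1$. Therefore $\dot f=0$, and then all $\dot x_i=0$. By the Jacobian criterion, $H_E$ is \'etale over $B_r$. Hence $U_E=H_E\times_YU$ is good by Lemma~\ref{lem:tame}.

The locus in $U$ with at most $r$ distinct critical values is closed. Let $U^{(r)}$ be the locus with exactly $r$. The disjoint union of the $U_E$ with this $r$, taken with reduced structure, is finite and surjective over $U^{(r)}$. Its geometric fibres are the orbits of the finite groups of renumberings that preserve the patterns $E$. So the sheaves $R^ig_!\Q_\ell$ for $U^{(r)}$ are sums of invariant parts of those for the $U_E$, and $U^{(r)}$ is good. The long exact sequences of the filtration by $r$ now show that $U$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:good}, the comparison theorem and Poincar\'e duality,
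\[
\dim H_c^{2n-i}(U_{\overline{\mathbb{F}}_q},\Q_\ell)=\dim H_i(U(\C)).
\]
In particular, $U$ is a smooth geometrically connected variety of dimension $n$ over $\f$.

Choose $\sigma_j\in S_k$ of cycle type $\mu_j$, and let $\sigma=(\sigma_1,\dots,\sigma_m)$ act on $U$. Let $N_\sigma$ be the number of points of $U(\overline{\mathbb{F}}_q)$ on which Frobenius acts as $\sigma$. The Grothendieck--Lefschetz formula expresses $N_\sigma$ as the alternating sum of the traces of $\sigma^{-1}\mathrm{Frob}$ on $H_c^*$. The top degree contributes $q^n$. Since $\sigma$ has finite order and commutes with Frobenius, the bound of Lemma~\ref{lem:deligne} applies to $\sigma^{-1}\mathrm{Frob}$. Put $\theta=2mk^{4m+4}/\sqrt q$, so that $\theta\leq1/6$. Theorem~\ref{thm:betti} gives
\[
|q^{-n}N_\sigma-1|\leq\sum_{i\geq1}4\theta^i\leq5\theta .
\]

A point counted by $N_\sigma$ lies over some $f\in Y(\f)$ for which each $f-c_j$ has type $\mu_j$. Over each such $f$, the number of these points is the order of the centralizer of $\sigma$, which is $\prod_j\delta(\mu_j)^{-1}$. Finally, as $p\nmid k$, every monic polynomial of degree $k$ is $f(X+t)$ for a unique $f\in\PP_k(\f)$ and a unique $t\in\f$. Hence $N(\mu_1,\dots,\mu_m)=qN_\sigma\prod_j\delta(\mu_j)$, and the theorem follows.
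\end{proof}

Theorem~\ref{thm:twin} is the case $\mu_j=(k)$, where $\delta(\mu_j)=1/k$. The case $\mu_j=(1,\dots,1)$ solves the SSP.

\begin{cor}\label{cor:pte}
Let $p>k\geq2$ and $q\geq576k^{24}$. The number of ordered pairs $(T,T')$ of disjoint $k$-subsets of $\f$ satisfying \eqref{eq:pte} is
\[
(1+\eta)\frac{(q-1)q^k}{k!^2},\qquad|\eta|\leq\frac{20k^{12}}{\sqrt q}<1 .
\]
\end{cor}
\begin{proof}
By Newton's identities, \eqref{eq:pte} says that $f=\prod_{x\in T}(X-x)$ and $\prod_{x\in T'}(X-x)$ differ by a constant $c$. The sets are then disjoint if and only if $c\neq0$. Apply Theorem~\ref{thm:main} with $m=2$, $(c_1,c_2)=(0,c)$ and $\delta(\mu_j)=1/k!$, and sum over $c\in\f^*$.
\end{proof}

In the same way, if $q\geq144m^2k^{8m+8}$, there are $m$ pairwise disjoint $k$-subsets of $\f$ with the same first $k-1$ power sums.

\begin{rem}\label{rem:sharp}
The exponent of $k$ in Theorem~\ref{thm:main} must grow linearly with $m$. For totally split fibres the main term is $q^k/k!^m$, and an integer can approximate it with relative error less than $1$ only if it exceeds $1/2$. This forces $q>\frac12(k/e)^m$. The main term of Corollary~\ref{cor:pte} suggests that equality in \eqref{eq:designed} persists until $k$ is of order $\sqrt p$. We have not proved this.
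\end{rem}

\section{Minimum Distance of Reed--Solomon Lattices and SSP}\label{sec4}

It remains to connect short vectors with the SSP. The lower bound in the next proposition is that of \cite{RS,BP}. We repeat the argument in order to identify the case of equality.

\begin{prop}\label{prop:ssp}
Let $2\leq k<p/2$ and $1\leq\nu<\infty$. Every nonzero $u\in\LL_{q,k}$ satisfies $\|u\|_\nu^\nu\geq2k$. Equality holds for $u=\mathbf 1_T-\mathbf 1_{T'}$ whenever $T,T'$ are disjoint $k$-subsets satisfying \eqref{eq:pte}. If $\nu>1$, it holds for no other vector.
\end{prop}
\begin{proof}
The vectors $\mathbf 1_T-\mathbf 1_{T'}$ lie in $\LL_{q,k}$ and have the stated norm. For an integer vector $u$ we have $\|u\|_\nu^\nu\geq\|u\|_1$. If $\nu>1$, equality here means that all entries lie in $\{0,\pm1\}$.

Suppose that $0\neq u\in\LL_{q,k}$ and $\|u\|_1\leq2k<p$. The equation with $j=0$ shows that $\sum u_a=0$ in $\Z$. So the positive and negative parts of $u$ are disjoint multisets $T,T'$ of the same size $t\leq k$, and they satisfy \eqref{eq:pte}. If $t<k$, Newton's identities give $T=T'$, which is impossible. Hence $t=k$, and all the assertions follow.
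\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lattice} and \ref{thm:lee}]
Theorem~\ref{thm:lattice} follows from Proposition~\ref{prop:ssp} and Corollary~\ref{cor:pte} with $q=p$.

For Theorem~\ref{thm:lee}, the Lee weight of a codeword is the $\ell_1$ norm of its lift with entries in $(-p/2,p/2)$. This lift lies in $\LL_{q,k}$, so a nonzero codeword has Lee weight at least $2k$. Corollary~\ref{cor:pte} provides an ideal solution $(T,T')$. Translation preserves \eqref{eq:pte} and $2k<q$, so we may assume $0\notin T\cup T'$. Then $\mathbf 1_T-\mathbf 1_{T'}$ gives a codeword of Lee weight $2k$. Finally, if $h\geq24$, then $q>(2k)^{24}>576k^{24}$.
\end{proof}

\end{document}
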